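# A short proof that finite attractor lattices lift to combinatorial approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalies, Mischaikow and Vandervorst proved that every finite lattice of attractors of a continuous map on a compact metric space is realized by sufficiently fine combinatorial outer approximations. We give a short proof from the definitions. It uses one continuous function per attractor and one recursive choice of thresholds. The proof also removes the cofiltration hypothesis: a lift to forward invariant sets exists along every convergent sequence of outer approximations. The same holds for repellers.

## 1. Setting and results

Let $(X,d)$ be a nonempty compact metric space and let $f\colon X\to X$ be continuous. We do not assume that $f$ is injective or surjective. For $Y\subset X$ put

$$\omega(Y)=\bigcap_{n\ge0}\operatorname{cl}\bigcup_{k\ge n}f^k(Y),\qquad \alpha(Y)=\bigcap_{n\ge0}\operatorname{cl}\bigcup_{k\ge n}f^{-k}(Y).$$

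We follow the terminology of [2].

A set $N$ is an *attracting neighborhood* if $\omega(N)\subset\operatorname{int}N$, and then $\omega(N)$ is an *attractor*. The attractors form a lattice $\mathsf{Att}$ with

$$A\vee B=A\cup B,\qquad A\wedge B=\omega(A\cap B),\qquad \mathbf 0=\varnothing,\qquad \mathbf 1=\omega(X).$$

A set $U$ is a *repelling neighborhood* if $\alpha(U)\subset\operatorname{int}U$. If also $f^{-1}(\operatorname{cl}U)\subset\operatorname{int}U$, then $\{x: f^n(x)\in U\text{ for all }n\ge0\}$ is a *repeller*. The repellers form a lattice $\mathsf{Rep}$ under union and intersection. Attracting neighborhoods and repelling neighborhoods also form lattices under union and intersection. Sublattices contain the least and greatest elements, and homomorphisms preserve them.

A *cell cover* is a finite family of nonempty closed sets $|\xi|$, $\xi\in\mathcal X$, that cover $X$. Its *mesh* is the largest diameter of a cell. Every grid in the sense of [2] is a cell cover. For $\mathcal U\subset\mathcal X$ write $|\mathcal U|=\bigcup_{\xi\in\mathcal U}|\xi|$. The power set $2^{\mathcal X}$ is a lattice under union and intersection.

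A multivalued map $\mathcal F\colon\mathcal X\rightrightarrows\mathcal X$ is an *outer approximation* if $f(|\xi|)\subset\operatorname{int}|\mathcal F(\xi)|$ for all $\xi$. A sequence of outer approximations $\mathcal F_n$ on grids $\mathcal X_n$ is *convergent* if the meshes tend to $0$ and there are numbers $\rho_n\to0$ with

$$\eta\in\mathcal F_n(\xi)\ \Longrightarrow\ \operatorname{dist}\bigl(f(|\xi|),|\eta|\bigr)\le\rho_n .$$

Here $\operatorname{dist}$ is the infimum of the distances between points of the two sets. A set $\mathcal U\subset\mathcal X$ is *forward invariant* if $\mathcal F(\mathcal U)\subset\mathcal U$, and *backward invariant* if $\mathcal F^{-1}(\mathcal U)\subset\mathcal U$.

### Previous results

Let $\mathsf L\subset\mathsf{Att}$ be a finite sublattice and let $(\mathcal F_n)$ be convergent. The main theorem of Kalies, Mischaikow and Vandervorst [2] gives, for all large $n$, a lattice monomorphism $\ell_n\colon\mathsf L\to2^{\mathcal X_n}$ such that $\omega(|\ell_n(A)|)=A$ and the sets $|\ell_n(A)|$ form a sublattice of the attracting neighborhoods. It has two forms.

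* **[2, Theorems 4.19 and 4.20].** Suppose the sequence is a *cofiltration*: each grid refines the previous one, and the images under $\mathcal F_n$ decrease with $n$. Then the sets $\ell_n(A)$ can be taken forward invariant.
* **[2, Theorem 4.21].** For a general convergent sequence, they can be taken to be *attracting sets*. This is the weaker property that $\mathcal F_n^k(\ell_n(A))\subset\ell_n(A)$ for all large $k$.

Both forms have a version for repellers. Without a cofiltration, [2] leaves undecided whether lifts to forward invariant sets exist (see Remarks 4.23 and 4.24 there).

The proof in [2] builds on the earlier theorem that $\mathsf L$ lifts to attracting neighborhoods [1, Theorem 1.2]. Precursors of that theorem are Franzosa's index filtrations [8] and the work of Robbin and Salamon [9]. The theory is developed further in [3, 4]. Gameiro, Gelb and Mischaikow [5] recover Morse representations from a single fine approximation on polyhedral domains, taking the earlier lifting theorem as an input. The theorem of [2] is still stated and used with the cofiltration hypothesis in October 2026 [6, Theorem 2.3]. I know of no earlier proof of it other than the original one.

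### What is new

The main contribution is a short, self-contained proof. It gives the following statements, which contain both forms of the theorem.

**Theorem 1.** *Let $\mathsf L\subset\mathsf{Att}$ be a finite sublattice. There is $\delta>0$ such that every cell cover $\mathcal X$ of mesh at most $\delta$ admits a lattice monomorphism $\ell\colon\mathsf L\to2^{\mathcal X}$ with the following properties for all $A,B\in\mathsf L$.*

* **(i)** $\omega(|\ell(A)|)=A\subset\operatorname{int}|\ell(A)|$.
* **(ii)** *If $\xi\in\ell(A)$ and $\operatorname{dist}(f(|\xi|),|\eta|)\le\delta$, then $\eta\in\ell(A)$.*
* **(iii)** $|\ell(A)|\cap|\ell(B)|=|\ell(A\wedge B)|$.

**Theorem 2.** *Let $\mathsf R\subset\mathsf{Rep}$ be a finite sublattice. There is $\delta>0$ such that every cell cover $\mathcal X$ of mesh at most $\delta$ admits a lattice monomorphism $m\colon\mathsf R\to2^{\mathcal X}$ with the following properties for all $R,R'\in\mathsf R$.*

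* **(i)** $\alpha(|m(R)|)=R\subset\operatorname{int}|m(R)|$.
* **(ii)** *If $\eta\in m(R)$ and $\operatorname{dist}(f(|\xi|),|\eta|)\le\delta$, then $\xi\in m(R)$.*
* **(iii)** $|m(R)|\cap|m(R')|=|m(R\cap R')|$.

**Corollary 3.** *Let $(\mathcal F_n)$ be any convergent sequence of outer approximations, and let $\mathsf L\subset\mathsf{Att}$ be a finite sublattice. For all large $n$ there is a lattice monomorphism $\ell_n$ from $\mathsf L$ to the forward invariant sets of $\mathcal F_n$ such that $\omega(|\ell_n(A)|)=A$ for all $A\in\mathsf L$. The sets $|\ell_n(A)|$ form a sublattice of the attracting neighborhoods. The same holds for repellers, with $\alpha$, backward invariant sets and repelling neighborhoods.*

*Proof.* Take $n$ so large that $\rho_n$ and the mesh of $\mathcal X_n$ are at most $\delta$. Then (i) is the lifting property and (ii) gives invariance. Since $|\cdot|$ preserves unions, (i) and (iii) give the sublattice property. ∎

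Forward invariant sets are attracting sets, and backward invariant sets are repelling sets. So Corollary 3 contains Theorems 4.19, 4.20 and 4.21 of [2].

## 2. Proof of Theorem 1

We use the following textbook properties of limit sets in a compact space.

* $\omega(Y)$ is compact and invariant, meaning $f(\omega(Y))=\omega(Y)$. It is nonempty if $Y$ is nonempty.
* $\omega$ is monotone and preserves finite unions, and $\omega(f(Y))=\omega(Y)$.
* $\omega(Y)=Y$ if $Y$ is compact and invariant.
* Every open set containing $\omega(Y)$ contains $f^n(Y)$ for all large $n$.

In particular, $A\wedge B$ is the largest compact invariant subset of $A\cap B$.

### Step 1. A function for each basin

The *basin* of an attractor $A$ is $W(A)=\{x:\omega(x)\subset A\}$. It contains $A$.

**Lemma 4.** *For every attractor $A$ there is a continuous function $g_A\colon X\to[0,\infty)$ such that:*

* **(a)** $g_A(x)>0\iff x\in W(A)\iff\omega(x)\cap A\ne\varnothing$;
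* **(b)** $\omega(C)\subset A$ *for every compact* $C\subset W(A)$;
* **(c)** $g_A(f(x))\ge\min\{2g_A(x),1\}$ *for all* $x$.

*Proof.* Let $A=\omega(N)\subset\operatorname{int}N$. Choose a continuous $h\colon X\to[0,1]$ that equals $1$ on $A$ and has compact support $S\subset N$. Define the continuous function

$$g=\sum_{n\ge0}2^{-n}\,h\circ f^n,\qquad\text{so that}\qquad g\circ f=2(g-h).$$

A compact set $C\subset\{g>0\}$ is covered by finitely many of the open sets $\{h\circ f^n>0\}\subset f^{-n}(N)$. Hence $\omega(C)\subset\omega(N)=A$. In particular $g(x)>0$ implies $\omega(x)\subset A$, which implies that $\omega(x)$ meets $A$. If $\omega(x)$ meets $A$, then $h(f^n(x))>0$ for some $n$, so $g(x)>0$. This proves (a) for $g$, and (b).

For $x\in S$ we have $\omega(f(x))\subset\omega(N)=A$, so $g(f(x))>0$. By compactness, $g\circ f\ge c$ on $S$ for some $c>0$. Outside $S$ we have $g\circ f=2g$. Take $g_A=g/c$. ∎

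By (a) and the description of $A\wedge B$ above,

$$W(A\cup B)=W(A)\cup W(B),\quad W(A\wedge B)=W(A)\cap W(B),\quad W(\mathbf 0)=\varnothing,\quad W(\mathbf 1)=X.\tag{1}$$

Since $\mathsf L$ is finite, for each $x\in X$ there is therefore a smallest element $p(x)\in\mathsf L$ whose basin contains $x$. Thus, for $A\in\mathsf L$,

$$p(x)\subset A\iff x\in W(A).\tag{2}$$

Let $P=\{p(x):x\in X\}$. The letters $p,q,r$ will always denote elements of $P$.

### Step 2. Choosing thresholds

Given numbers $t_p\in(0,\tfrac12]$, define the compact sets

$$N_p=\{g_p\ge t_p\},\qquad K_p=\{g_p\ge2t_p\},\qquad K(A)=\bigcup_{p\subset A}K_p .$$

By Lemma 4, $N_p\subset W(p)$ and $f(N_p)\subset K_p$. We choose the thresholds so that

$$X=K(\mathbf 1)\quad\text{and}\quad A\subset K(A)\ \text{ for all }A\in\mathsf L,\tag{3}$$

$$N_p\cap N_q\subset K(p\wedge q)\ \text{ whenever $p$ and $q$ are incomparable.}\tag{4}$$

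By (1), each requirement has the form $C\subset K(A)$, where $A\in\mathsf L$ and $C$ is a compact subset of $W(A)$. For any such pair there is $\varepsilon(C,A)>0$ such that

$$t_r\le\varepsilon(C,A)\ \text{ for all }r\subset A\quad\Longrightarrow\quad C\subset K(A).$$

This is trivial if $C$ is empty. Otherwise the continuous function $\max_{r\subset A}g_r$ is positive at each $x\in C$, as one sees by taking $r=p(x)$. Let $\varepsilon(C,A)$ be half of its minimum on $C$.

Now go through $P$ from larger attractors to smaller ones. Let $t_r$ be the least of the following finitely many positive numbers:

* $\tfrac12$, $\varepsilon(X,\mathbf 1)$, and $\varepsilon(A,A)$ for $A\in\mathsf L$;
* $\varepsilon(N_p\cap N_q,\,p\wedge q)$ for incomparable $p,q$ that both contain $r$.

Incomparable elements that both contain $r$ contain it strictly, so $N_p$ and $N_q$ are already defined when we reach $r$. These choices give (3) and (4).

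### Step 3. Passing to cells

By uniform continuity, choose $\delta>0$ such that $d(x,y)\le2\delta$ implies $|g_p(x)-g_p(y)|\le t_p$ for every $p$. For a cell cover $\mathcal X$ of mesh at most $\delta$, define

$$\boxed{\ \ell(A)=\{\xi\in\mathcal X:\ |\xi|\subset N_p\text{ for some }p\subset A\}.\ }$$

A cell at distance at most $\delta$ from $K_p$ lies in $N_p$, by the choice of $\delta$. Hence

$$\operatorname{dist}(|\xi|,K(A))\le\delta\quad\Longrightarrow\quad\xi\in\ell(A).\tag{5}$$

*Bounds and joins.* By (1) and (2), no $p$ is empty, and $p\subset A\cup B$ holds exactly when $p\subset A$ or $p\subset B$. So $\ell(\mathbf 0)=\varnothing$ and $\ell(A\cup B)=\ell(A)\cup\ell(B)$. By (3) and (5), $\ell(\mathbf 1)=\mathcal X$.

*Meets and (iii).* We claim that

$$\xi\in\ell(A),\quad\eta\in\ell(B),\quad|\xi|\cap|\eta|\neq\varnothing\quad\Longrightarrow\quad\xi\in\ell(A\wedge B)\ \text{ or }\ \eta\in\ell(A\wedge B).\tag{6}$$

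Let $|\xi|\subset N_p$ and $|\eta|\subset N_q$, with $p\subset A$ and $q\subset B$. If $p$ and $q$ are comparable, the smaller one lies in $A\wedge B$, and (6) follows. If they are incomparable, then by (4) the cell $|\xi|$ meets $K(p\wedge q)\subset K(A\wedge B)$, and (5) applies.

Claim (6) gives $|\ell(A)|\cap|\ell(B)|\subset|\ell(A\wedge B)|$. Its case $\xi=\eta$ gives $\ell(A)\cap\ell(B)\subset\ell(A\wedge B)$. Both reverse inclusions hold because $\ell$ is monotone.

*Property (ii).* If $|\xi|\subset N_p$ with $p\subset A$, then $f(|\xi|)\subset K_p\subset K(A)$. Apply (5) to $\eta$.

*Property (i).* By (3) and (5), the closed set $|\mathcal X\setminus\ell(A)|$ misses $A$. So $A\subset\operatorname{int}|\ell(A)|$. Also $|\ell(A)|$ is a compact subset of $W(A)$, since $N_p\subset W(p)\subset W(A)$ for $p\subset A$. Lemma 4(b) now gives

$$A=\omega(A)\subset\omega(|\ell(A)|)\subset A .$$

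This proves (i), which also shows that $\ell$ is injective. ∎

## 3. Proof of Theorem 2

For an attractor $A$ put $A^*=X\setminus W(A)$. We first check the standard fact that every repeller has this form.

Let $R$ be the set of points whose forward orbit stays in $U$, where $f^{-1}(\operatorname{cl}U)\subset\operatorname{int}U$. The compact set $N=X\setminus\operatorname{int}U$ satisfies $f(N)\subset X\setminus\operatorname{cl}U\subset\operatorname{int}N$. So $A=\omega(N)\subset f(N)$ is an attractor disjoint from $\operatorname{cl}U$. An orbit that leaves $U$ enters $N$, and its limit set lies in $A$. An orbit that stays in $U$ has its limit set in $\operatorname{cl}U$. Hence $R=A^*$.

By (1), the map $A\mapsto A^*$ exchanges joins with meets and exchanges the two bounds. It is injective: if $W(A)=W(B)$, then $A=\omega(A)\subset B$ by Lemma 4(b), and likewise $B\subset A$. Thus $\mathsf L=\{A\in\mathsf{Att}:A^*\in\mathsf R\}$ is a finite sublattice anti-isomorphic to $\mathsf R$. Take $\delta$ and $\ell$ as in Section 2, and put

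$$m(A^*)=\mathcal X\setminus\ell(A).$$

By De Morgan's laws, $m$ is a lattice monomorphism. Property (ii) is the contrapositive of Theorem 1(ii).

For (iii), suppose the cells $\xi\notin\ell(A)$ and $\eta\notin\ell(B)$ intersect. If both lay in $\ell(A\cup B)$, we would have $\xi\in\ell(B)$ and $\eta\in\ell(A)$. Then (6) would put one of them in $\ell(A)\cap\ell(B)$, which is impossible. So one of them lies in $\mathcal X\setminus\ell(A\cup B)=m(A^*\cap B^*)$. This proves one inclusion in (iii), and monotonicity gives the other.

For (i), let $V=|m(A^*)|$. We saw above that $V$ is closed and misses $A$. It contains the open set $X\setminus|\ell(A)|$, which contains $A^*$. So $A^*\subset\operatorname{int}V$. Since $f(A^*)\subset A^*$, it follows that $A^*\subset\alpha(V)$.

Conversely, any $x\notin A^*$ has a compact neighborhood $C$ inside the open set $W(A)$. By Lemma 4(b), $\omega(C)\subset A\subset X\setminus V$. So $C$ misses $f^{-n}(V)$ for all large $n$, and $x\notin\alpha(V)$. ∎

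## 4. Remarks

**Comparison with the original proof.** The argument in [2] has four main components.

1. It estimates the error of the iterates $\mathcal F_n^{\pm k}$ and uses this to realize individual attractors and repellers (Propositions 4.3–4.5 and Corollary 4.6).
2. It sets up Birkhoff representation, Booleanization, well-separated lifts and partial lifts (Section 4.3).
3. It runs two inductions over partial lifts of repeller lattices, each maintaining three disjointness conditions (Theorems 4.20 and 4.22). The first refines the grid at every step and needs the cofiltration to carry the earlier steps along (Proposition 4.11).
4. It passes to attractors through the duality theory of [1]. The authors state that they know no direct proof for attractors.

The proof of Theorem 1 replaces all four. It treats attractors directly, because passing to basins turns $\wedge$ into intersection. It never iterates a multivalued map, because $f(N_p)\subset K_p$ absorbs the error in one step. The recursion has only covering conditions to meet, and these hold once the later thresholds are small enough. All thresholds are fixed before a grid is chosen, so no relation between different grids is needed.

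**The lifting theorem of [1].** Cell covers of arbitrarily small mesh exist by compactness. So $A\mapsto|\ell(A)|$ also proves that every finite sublattice of attractors lifts to attracting neighborhoods.

**Semiflows.** Let $\varphi$ be a continuous semiflow on $X$ and let $f=\varphi(\tau,\cdot)$ with $\tau>0$. Writing times as $n\tau+s$ with $s\in[0,\tau]$ and passing to subsequences gives

$$\omega_\varphi(Y)=\varphi\bigl([0,\tau]\times\omega_f(Y)\bigr).$$

An attractor $A=\omega_\varphi(N)\subset\operatorname{int}N$ of $\varphi$ is an attractor of $f$, because $A=\omega_f(A)\subset\omega_f(N)\subset A$. The two meets agree, since both equal the decreasing intersection $\bigcap_{t\ge0}\varphi(t,A\cap B)$, and similarly the greatest elements agree. Thus Theorem 1 applies to a finite lattice of attractors of $\varphi$, and the displayed formula gives $\omega_\varphi(|\ell(A)|)=A$.

**Sources of the ingredients.** Weighted sums along orbits, as in Lemma 4, are a standard device in the construction of Lyapunov functions; compare Conley [7], to whom attractor–repeller duality is also due. Lattice properties of basins (stable sets) such as (1) are discussed in the appendix of [3]. Choosing neighborhoods recursively along a poset appears in [1, 2, 8], and lattices of neighborhoods are obtained from Lyapunov maps in [9]. Property (6) plays the role of the well-separation condition of [2].

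## References

Statement numbers for [2] refer to the arXiv version of September 2014.

[1] W. D. Kalies, K. Mischaikow and R. C. A. M. Vandervorst, *Lattice structures for attractors I*, J. Comput. Dyn. 1 (2014), 307–338. arXiv:1307.1737.

[2] W. D. Kalies, K. Mischaikow and R. C. A. M. Vandervorst, *Lattice structures for attractors II*, Found. Comput. Math. 16 (2016), 1151–1191. arXiv:1409.5405.

[3] W. D. Kalies, K. Mischaikow and R. C. A. M. Vandervorst, *Lattice structures for attractors III*, J. Dynam. Differential Equations 34 (2022). arXiv:1911.09382.

[4] W. D. Kalies, D. Kasti and R. Vandervorst, *An algorithmic approach to lattices and order in dynamics*, SIAM J. Appl. Dyn. Syst. 17 (2018), 1617–1649.

[5] M. Gameiro, B. Gelb and K. Mischaikow, *Rigorously characterizing dynamics with machine learning*, arXiv:2505.17302 (2025).

[6] W. Kalies, B. Rivas and T. Wehbe, *Computation of attractor lattices for a class of hybrid systems*, arXiv:2610.15123 (2026).

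[7] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS Regional Conference Series in Mathematics 38, American Mathematical Society, 1978.

[8] R. Franzosa, *Index filtrations and the homology index braid for partially ordered Morse decompositions*, Trans. Amer. Math. Soc. 298 (1986), 193–213.

[9] J. W. Robbin and D. A. Salamon, *Lyapunov maps, simplicial complexes and the Stone functor*, Ergodic Theory Dynam. Systems 12 (1992), 153–183.
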